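\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dm}{\Delta m}
\newcommand{\bu}{\bm{u}}
\newcommand{\be}{\bm{\epsilon}}
\newcommand{\bn}{\bm{n}}
\title{Hara Theorem in Broken $SU(3)$, Toroid Moments and\\
Weak Radiative Hyperon Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Hara theorem is extended to every order in $m_s-m_d$ and to baryons of
any spin, and all the relations it imposes within a $U$-spin multiplet are
found. For the baryon octet exactly one linear relation among the six
parity-violating amplitudes survives first-order $SU(3)$ breaking. The six
transition toroid moments are calculated at leading chiral order with no free
parameter. With radii neglected, the toroid moment of $\Sigma^+\to p\gamma$ is
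confined to a disk by the measured $\Sigma^+\to p\mu^+\mu^-$ rate.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Hara proved that the parity-violating (PV) amplitudes $b$ of
$\Sigma^+\to p\gamma$ and $\Xi^-\to\Sigma^-\gamma$ vanish in exact $SU(3)$
\cite{Hara}. The first of these decays nevertheless has a large asymmetry
(Table 1), and there is still no accepted description of the whole set of
decays \cite{LZ,Review}. It is therefore important to know what remains of the
theorem when the symmetry is broken.

Bukina, Dubovik and Zamiralov \cite{BDZ} wrote the amplitude as $b=d-\dm\,T$,
where $d$ is the transition dipole moment and $T$ the toroid dipole moment
\cite{DC}. They observed that the theorem forbids $d$ but allows $T$. They
gave a two-parameter $SU(3)$ form for the six toroid moments, and suggested
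that the Ademollo--Gatto theorem \cite{AG} keeps $d$ small. In \cite{BDZ2} they
estimated $T$ by attributing the whole asymmetry to it.

Symmetry breaking has been studied through chiral loops
\cite{KS,JLMS,Neu,Shi} and in models \cite{Zen}. A recent flavour analysis with
one mass insertion uses six independent amplitudes for the six decays
\cite{Chen}. For virtual photons in $\Sigma^+\to p$, the absorptive parts have
been obtained from unitarity and the dispersive parts estimated by vector
dominance \cite{HTV}, and there is an exploratory lattice calculation
\cite{Lat}. We know of no model-independent relation among the amplitudes that
has been shown to survive symmetry breaking, and of no model-independent
calculation of the toroid moments.

We shall show that the Hara theorem is the first of a sequence of sum rules,
each valid to one order higher than $U$-spin counting alone would give. The
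second of them is a theorem of the Ademollo--Gatto type for the neutral
decays, Eq.~(\ref{sum}). The dipole moments of the charged decays have no such
protection, and the toroid moments depend on four constants rather than two.
We shall then calculate the toroid moments and show how the data constrain $T$
without any assumption on $d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{PV transition current and its multipole moments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider transitions $1\to2$ within a set of baryons of equal spin and parity,
and put $k=p_1-p_2$, $\dm=m_1-m_2$, $M=m_1+m_2$. We work to first order in the
weak and electromagnetic interactions and neglect $CP$ violation. The PV part
of the current then depends only on the PV part of the weak Hamiltonian. The
symmetry arguments of Sections 2 and 3 refer to quark masses near a point where
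the baryons are degenerate and stable and all mesons are massive. There are no
absorptive parts in this region.

We choose the frame in which the four-velocities are $v_1=(u^0,\bu)$ and
$v_2=(u^0,-\bu)$, so that
\begin{equation}
k=(\dm\,u^0,\;M\bu),\qquad k^2=\dm^2-4m_1m_2\bu^2 .
\end{equation}
The states are obtained by pure boosts from rest. Let $Y_\ell(\bu)$ be the
harmonic part of the polynomial $(\bm S\cdot\bu)^\ell$, where $\bm S$ is the
spin. A covariant vector polynomial of spin rank $\ell$ is a combination of
$\nabla Y_\ell$, $\bu Y_\ell$ and $\bu\times\nabla Y_\ell$ with coefficients
polynomial in $\bu^2$. This gives the multipole expansion \cite{DC} in the form
\begin{align}
J^0&=\sum_\ell i^\ell\,Y_\ell\,Q_\ell ,\nonumber\\
\bm J&=\sum_\ell i^{\ell-1}\Big[K_\ell\nabla Y_\ell
+T_\ell\,(\bu^2\nabla Y_\ell-\ell\,\bu Y_\ell)
+i\mu_\ell\,\bu\times\nabla Y_\ell\Big].
\label{mult}
\end{align}
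We omit $\ell=0$, which conserves parity. The form factors are flavour
matrices, regular in $\bu^2$. Current conservation gives
$K_\ell=i\dm\,u^0Q_\ell/(\ell M)$. The PV form factors are the charge and
toroid ones, $Q_\ell$ and $T_\ell$, with odd $\ell$, and the magnetic ones
$\mu_\ell$ with even $\ell$.

Hermiticity of the current reads $J^\mu(\bu)^\dagger=J^\mu(-\bu)$ and makes all
these matrices Hermitian. Time reversal changes the signs of $i$, $\bu$,
$\bm S$ and $\bm J$. It gives $Q_\ell^*=(-1)^\ell Q_\ell$,
$T_\ell^*=-(-1)^\ell T_\ell$ and $\mu_\ell^*=-(-1)^\ell\mu_\ell$. Thus each PV
form factor $X$ has a definite signature under transposition,
\begin{equation}
X^{\mathsf T}=\eta X,\qquad \eta=-1\ \ \text{for } Q_\ell,\ \mu_\ell,
\qquad \eta=+1\ \ \text{for } T_\ell .
\label{eta}
\end{equation}
For a real photon $\bu^2=\dm^2/4m_1m_2$. The electric amplitude is then
$K_\ell+\bu^2T_\ell=i|\bu|E_\ell/\ell$, where
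\begin{equation}
E_\ell=Q_\ell-\frac{i\ell\,\dm}{2\sqrt{m_1m_2}}\,T_\ell .
\end{equation}
Since $\dm$ changes sign under transposition, all the reduced PV amplitudes
$E_\ell$ and $\mu_\ell$ of a real photon have $\eta=-1$.

For spin $1/2$ we also need the covariant form, including its
parity-conserving part:
\begin{equation}
J^\mu=e\,\bar u_2\Big[i\sigma^{\mu\nu}k_\nu(a+b\gamma_5)
+(k^2\gamma^\mu-k^\mu\hat k)(c+A\gamma_5)\Big]u_1 .
\label{cov}
\end{equation}
The spinors obey $\bar uu=1$. The Gordon identity
$\bar u_2i\sigma^{\mu\nu}k_\nu\gamma_5u_1
=\bar u_2[\dm\gamma^\mu+(p_1+p_2)^\mu]\gamma_5u_1$ reduces the PV part to
\begin{equation}
J^0=eu^0\,\bm\sigma\!\cdot\!\bm k\,G_C,\quad
\bm J_\perp=eu^0\dm\,\bm\sigma_\perp G_E,\qquad
G_C=b+\dm A,\quad G_E=b+\frac{k^2A}{\dm}.
\label{GE}
\end{equation}
Comparison with Eq.~(\ref{mult}) gives $Q_1=-2ieMu^0G_C$ and
$T_1=-2eu^0[4m_1m_2A+\dm\,G_C/(1+u^0)]$. The dipole moment and the toroid form
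factor are defined by
\begin{equation}
d=G_C(\dm^2)=G_E(\dm^2),\qquad
T(k^2)=\dm\,\frac{d-G_E(k^2)}{\dm^2-k^2}
=A(k^2)+\dm\,\frac{d-G_C(k^2)}{\dm^2-k^2}.
\label{Tdef}
\end{equation}
From now on $a$, $b$, $T$ without an argument are taken at $k^2=0$. We recover
the decomposition of \cite{BDZ},
\begin{equation}
b=d-\dm\,T ,
\label{dec}
\end{equation}
with $\eta=-1$ for $b$ and $d$, and $\eta=+1$ for $T$. The asymmetry is
$\alpha=2\,\mathrm{Re}(ab^*)/(|a|^2+|b|^2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hara theorem to all orders in $m_s-m_d$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The electromagnetic current is a $U$-spin singlet. The symmetry is broken by
the mass term $-\be\cdot\bar q\bm\tau q$, where $q=(d,s)$. The $|\Delta S|=1$
Hamiltonian of the Standard Model is a component $\bn\cdot\bm W$ of a $U$-spin
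vector, apart from the dipole operators, which also depend covariantly on
$\be$. The physical directions are
\begin{equation}
\be=(0,0,\epsilon),\quad \epsilon=\tfrac12(m_s-m_d),\qquad \bn=(1,0,0).
\label{phys}
\end{equation}
We expand in $\epsilon$ at fixed $m_u$ and $m_s+m_d$. Octet dominance is not
assumed. Our only dynamical hypothesis is the usual one of flavour
perturbation theory: {\em away from their singularities, Green functions have
Taylor expansions in the quark masses near the symmetric point.}

We must first check that this property passes to the on-shell form factors.
The check is needed because the masses depend on $\epsilon$ and degenerate
states can mix. Take interpolating fields for the baryons, projected on their
spin and parity in the frame of velocity $v$. Let $S(z)$ be their two-point
function at momentum $zv$. By parity, the PV interaction does not change it in
first order. Let $G^\mu(z',z)$ be the three-point function with the current,
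at momenta $z'v_2$ and $zv_1$. With $m$ the diagonal matrix of baryon masses,
the pole terms are
\[
S\simeq Z(z-m)^{-1}Z^\dagger,\qquad
G^\mu\simeq Z(z'-m)^{-1}J^\mu(z-m)^{-1}Z^\dagger .
\]
Let $\oint$ denote integration with $dz/2\pi i$ over a fixed contour that
encloses these poles and no other singularity. Then $N=\oint S=ZZ^\dagger$, the
matrix $V=N^{-1/2}Z$ is unitary, and
\begin{equation}
\mathcal M\equiv VmV^\dagger=N^{-1/2}\Big(\oint zS\Big)N^{-1/2},\qquad
VJ^\mu V^\dagger=N^{-1/2}\Big(\oint\!\!\oint G^\mu\Big)N^{-1/2}.
\end{equation}
The right-hand sides are $U$-spin covariant and have Taylor expansions in
$\be$. Multiplying the elements of a form factor by an analytic function
$\varphi(m_2,m_1)$ preserves both properties, since in this basis it is the
operation
\[
X\to\oint\!\!\oint\varphi(z',z)\,(z'-\mathcal M)^{-1}X\,(z-\mathcal M)^{-1}.
\]
The same holds for the substitution $\bu^2=\dm^2/4m_1m_2$, made term by term.
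Hence each of $E_\ell$, $\mu_\ell$, $b$, $d$, $T$ defines a covariant matrix
$X(\be,\bn)$, linear in $\bn$, with a Taylor expansion in $\be$. For the
directions (\ref{phys}) time reversal makes $V$ real, so Eq.~(\ref{eta}) holds
in this basis too.

Now take the block of $X$ inside one multiplet of $U$-spin $U$, with
Condon--Shortley phases. If the multiplet is isolated, its basis states are the
physical ones. A transition $s\to d$ raises $U_3$ from $\nu-\frac12$ to
$\nu+\frac12$. We define the $2U$ reduced amplitudes
\begin{equation}
x_\nu(\epsilon)=\frac{\langle\nu+\frac12|X|\nu-\frac12\rangle}
{\sqrt{(U+\frac12)^2-\nu^2}}=\sum_{r\ge0}\epsilon^rP_r(\nu).
\end{equation}
Two facts restrict the coefficients $P_r$.

First, the term of order $r$ is built from $r+1$ vectors, so it contains
tensor operators of rank at most $r+1$. By the Wigner--Eckart theorem it is a
polynomial of degree at most $r+1$ in the generators. Using the commutators and
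$U_-U_+=U(U+1)-U_3(U_3+1)$, we can write its part that raises $U_3$ by one as
$U_+$ times a polynomial in $U_3$ of degree at most $r$. Thus $P_r$ is a
polynomial of degree at most $r$.

Second, the rotation $e^{-i\pi U_1}$ reverses $\epsilon$ and leaves $\bn$
fixed. It sends $|U_3\rangle$ to $|-U_3\rangle$ with a phase independent of
$U_3$. Followed by the transposition (\ref{eta}), it gives
\begin{equation}
x_\nu(\epsilon)=\eta\,x_{-\nu}(-\epsilon),\qquad
P_r(-\nu)=\eta\,(-1)^rP_r(\nu).
\label{refl}
\end{equation}
This step is the $CPS$ symmetry of \cite{CPS}. It was applied to these decays
in the symmetric limit in \cite{JLMS} and, as a $G$ parity, in \cite{Az}. For
$\eta=-1$ it removes the power $\nu^r$ from $P_r$, so that
\begin{equation}
x_\nu=\epsilon\,p_{10}+\epsilon^2p_{21}\nu
+\epsilon^3(p_{32}\nu^2+p_{30})+\epsilon^4(p_{43}\nu^3+p_{41}\nu)+\dots
\label{ser}
\end{equation}

Conversely, consider the anticommutators
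$(\be^2)^l\{(\be\times\bn)\cdot\bm U,\,(\be\cdot\bm U)^j\}$. They are Hermitian
and covariant, and have $\eta=-1$. Their contributions to $x_\nu$ are
proportional to $\epsilon^{2l+j+1}[(\nu+\frac12)^j+(\nu-\frac12)^j]$, and these
span all the terms of Eq.~(\ref{ser}). For $\eta=+1$ the same construction
works with $\bn$ in place of $\be\times\bn$.

An $n$th finite difference annihilates polynomials of degree below $n$. We have
therefore proved the following theorem for baryons of any spin.
\begin{itemize}
\item Every reduced PV amplitude of a real photon, and the dipole moment $d$,
obeys
\begin{equation}
\sum_{j=0}^n(-1)^j\binom nj\,x_{\nu+j}=O(\epsilon^{\,n+1}),
\qquad n=0,1,\dots,2U-1 .
\label{tower}
\end{equation}
\item For the toroid moments the same combinations are $O(\epsilon^n)$.
\item The symmetries leave every coefficient in Eq.~(\ref{ser}) free, so they
impose no further restriction within a multiplet at any order.
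\end{itemize}
Counting of $U$-spin tensors alone, developed in general form in \cite{GGS},
gives only $O(\epsilon^n)$ in Eq.~(\ref{tower}). As in \cite{AG}, a discrete
symmetry supplies the extra order.

The case $n=0$ is the Hara theorem. For a doublet $\nu=0$, and $b$ is an odd
function of $m_s-m_d$. The factor $m_s-m_d$ found at the quark level in
\cite{Vasa,BDZ} is therefore present to all orders in the strong interaction.
For the negative members of the decuplet, $n=2$ gives
\begin{equation}
X(\Omega^-\to\Xi^{*-})-\sqrt3\,X(\Xi^{*-}\to\Sigma^{*-})
+X(\Sigma^{*-}\to\Delta^-)=O(\epsilon^3)
\end{equation}
for each of $X=E_1,\mu_2,E_3$.

For the octet we let the contour enclose all eight poles. In terms of the
matrix units $e_{ij}$ we take $p=e_{13}$, $n=e_{23}$, $\Sigma^+=e_{12}$,
$\Sigma^-=e_{21}$, $\Xi^-=e_{31}$, $\Xi^0=e_{32}$, and
\[
\Lambda=\mathrm{diag}(1,1,-2)/\sqrt6,\qquad
\Sigma^0=\mathrm{diag}(1,-1,0)/\sqrt2 .
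\]
At $m_u=m_d$ isospin makes these states exact eigenvectors of $\mathcal M$. They
form two $U$-spin doublets, a singlet, and the triplet
$\big(\Xi^0,\ \frac12(\sqrt3\Lambda-\Sigma^0),\ -n\big)$.

There are five charge-conserving vector operators: one in each doublet, one in
the triplet, and two that connect the triplet with the singlet. With
$\lambda=e_{23}+e_{32}$, they are
\begin{align}
O_1(\lambda)&=\Tr(\bar Be_{11}B\lambda),\qquad
O_2(\lambda)=\Tr(\bar B\lambda Be_{11}),\nonumber\\
O_{3,0}(\lambda)&=\Tr(\bar B\lambda)\Tr(e_{11}B)
\pm\Tr(\bar Be_{11})\Tr(\lambda B),\\
O_4(\lambda)&=\Tr(\bar B[\lambda,B])+O_1(\lambda)-O_2(\lambda).\nonumber
\end{align}
They obey $O_j(\lambda)^{\mathsf T}=O_j(\lambda^{\mathsf T})$ for $j\ge1$, and
$O_0(\lambda)^{\mathsf T}=-O_0(\lambda^{\mathsf T})$.

At first order three tensors can be formed from $\be$ and $\bn$. The scalar
$\be\cdot\bn$ vanishes. The vector $\be\times\bn$ corresponds to the
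antisymmetric matrix $\lambda'=e_{23}-e_{32}$. The tensor of rank two acts only
within the triplet, where Eq.~(\ref{ser}) excludes it for $\eta=-1$. The general
amplitudes are therefore
\begin{equation}
T=\sum_{j=1}^4t_jO_j(\lambda)+O(\epsilon),\qquad
b=b_0O_0(\lambda)+\sum_{j=1}^4b_jO_j(\lambda')+O(\epsilon^2),
\label{oct}
\end{equation}
where $b_1,\dots,b_4$ are of order $\epsilon$. They are listed in Table 2. The
form given in \cite{BDZ} is the special case $t_1=t_2$, $t_4=0$.

Five independent constants describe the six amplitudes $b$. Through first order
there is thus one and only one linear relation, the case $n=1$ of
Eq.~(\ref{tower}):
\begin{equation}
\boxed{\begin{aligned}
\mathcal S\equiv{}&\sqrt3\,\big[b(\Lambda\to n\gamma)
+b(\Xi^0\to\Lambda\gamma)\big]\\
&-b(\Sigma^0\to n\gamma)-b(\Xi^0\to\Sigma^0\gamma)=O\big((m_s-m_d)^2\big).
\end{aligned}}
\label{sum}
\end{equation}
It holds separately for $d$ and for $\dm\,T$. Octet dominance adds no relation,
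because every term of Eq.~(\ref{oct}) can be built from an octet weak
Hamiltonian, the charge matrix and the mass matrix. In the parametrization of
\cite{Chen}, Eq.~(\ref{sum}) requires the PV parts of the two mass-insertion
amplitudes $a_{8m}$ and $b_{8m}$ to be opposite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chiral calculation of the toroid moments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In heavy-baryon chiral perturbation theory the leading transverse PV current
consists of the constant $b_0$ and of $\pi^\pm$ and $K^\pm$ loops. Each loop has
one weak $S$-wave vertex and one strong vertex. These loops were computed for a
real photon in \cite{JLMS}, and we now take the photon off shell. The constant
$b_0$ cancels in Eq.~(\ref{Tdef}). A local contribution to $A$ has one more
derivative and enters only at the next order. The leading toroid moments are
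therefore fixed by known couplings, as is the case for the nucleon anapole
moment \cite{Ana}.

We use the Lagrangian of \cite{JLMS}, and put $g_\pm=D\pm F$ and
$h_\pm=h_D\pm h_F$. Define $g(X)B=g_+XB+g_-BX$, projected on the octet, and
similarly $h(X)$. If $\phi$ is the meson matrix, the strong vertex is
$g(\bm\sigma\cdot\nabla\phi)/f$ and the weak one is
$i\kappa f\,h([\lambda,\phi])$. The constant $\kappa$ is the physical value of
$G_Fm_{\pi^+}^2/f$.

When the weak vertex is on the initial baryon, the flavour factor of the loop,
including the meson charge, is $g(e_{21})h(e_{13})$ for pions and
$g(e_{13})h(e_{21})$ for kaons. When it is on the final baryon, the factors are
in the opposite order. Table 3 gives the resulting coefficient $C$ for each
intermediate baryon $B'$.

Let $m$ now be the meson mass, and put $\delta_{1,2}=m_{B'}-m_{1,2}-i0$ and
$\sigma^\mu=(0,\bm\sigma)$. A transverse photon couples only to the meson and to
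the strong vertex. With the weak vertex on the initial baryon, these two graphs
give
\begin{equation}
J^\mu=e\kappa C\int\frac{d^4l}{(2\pi)^4}\,
\frac{i}{(l^2-m^2)(l^0+\delta_1)}
\left[\frac{\sigma\cdot(l-k)\,(2l-k)^\mu}{(l-k)^2-m^2}-\sigma^\mu\right].
\end{equation}
The sign common to all six transitions is a phase convention. We combine the
meson propagators with a Feynman parameter $x$ and shift $l\to l+xk$. The
parameters become $\delta_x=\delta_1+x\dm$ and $m_x^2=m^2-x(1-x)k^2$. For
transverse $\mu$, an integration by parts replaces
$2l^\mu\,\sigma\cdot l/(l^2-m_x^2)^2$ by $\sigma^\mu/(l^2-m_x^2)$. Only one
integral remains. In dimensional regularization it is
\begin{equation}
\Phi(\delta,m^2)=\int\frac{d^3l}{(2\pi)^3}\frac1{2E(E+\delta)}
=\frac1{8\pi^2}\Big[\delta\ln\frac{m^2}{\mu^2}
-2\sqrt{m^2-\delta^2}\,\arccos\frac\delta m\Big],
\end{equation}
where $E^2=\bm l^2+m^2$ and a divergent multiple of $\delta$ is absorbed in
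$\mu$. The other ordering follows by exchanging 1 and 2, since $\dm\,G_E$ is
symmetric. The loops thus give
\begin{equation}
\dm\,G_E(k^2)=\kappa\sum C\left[\int_0^1dx\,\Phi(\delta_x,m_x^2)
-\Phi(\delta_w,m^2)\right].
\label{loop}
\end{equation}
Here $\delta_w$ is $\delta_1$ or $\delta_2$, according to which baryon carries
the weak vertex. From Eq.~(\ref{Tdef}) we obtain the finite result
\begin{equation}
T(k^2)=\kappa\sum C\int_0^1dx\,
\frac{\Phi\big(\delta_x,m^2-x(1-x)\dm^2\big)
-\Phi\big(\delta_x,m^2-x(1-x)k^2\big)}{\dm^2-k^2}.
\label{Tloop}
\end{equation}

At $k^2=0$ both integrals are elementary. Put $\omega=\dm/m$, which is below 2
in all cases, and
\[
y_j=\frac{\delta_j}{m}=\cos\theta_j,\qquad \bar y=\frac{y_1+y_2}2,\qquad
w^2=1-\frac{\omega^2}4 .
\]
In the first integral $m_x^2-\delta_x^2$ is linear in $x$, so an integration by
parts leaves a rational integrand. In the second we substitute
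$\delta_x=m\cos\theta$. The result is
\begin{align}
\dm\,T&=\frac{\kappa}{8\pi^2}\sum C\,\frac{I-I_0}{\omega^2},
\label{closed}\\
I&=\frac2{3\bar y}\Big\{\big[\theta\sin^3\theta\big]_{\theta_1}^{\theta_2}
+2w^3\arcsin\frac\omega2-\omega\bar y^2\Big\},\qquad
I_0=\frac12\big[\theta^2-\theta\sin2\theta+\sin^2\theta\big]_{\theta_1}^{\theta_2}.
\nonumber
\end{align}
For $y>1$ one has $\theta=i\,\mathrm{arccosh}\,y$, and for $y<-1$ one has
$\theta=\pi+i\,\mathrm{arccosh}|y|$.

We take physical masses, $D=0.80$, $F=0.46$ and $f=130$~MeV. The weak couplings
$h_D=-0.58$ and $h_F=1.40$ are those of \cite{JLMS}, up to a common sign. The
last column of Table 2 gives the toroid moments. As a check, Eq.~(\ref{loop}) at
$k^2=0$ reproduces the six amplitudes $b$ of \cite{JLMS} (their method I) to
within $0.1\,G_F\,$MeV.

These are leading-order values. Higher orders may be important, especially for
$\Sigma^+\to p$. There the $\Lambda$ and $\Sigma^0$ loops largely cancel, and the
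loop amplitude $b$ is known to be too small \cite{JLMS}.

To compare with Section 3, we expand in the baryon splittings:
\begin{equation}
T\simeq\kappa\sum\frac{C}{96\pi m},\qquad
b\simeq\kappa\sum\pm\,C\left[\frac{\ln m^2}{16\pi^2}
+\frac{\delta_w+\delta_1+\delta_2}{48\pi m}\right].
\label{small}
\end{equation}
The upper sign applies when the weak vertex is on the initial baryon. The
logarithm is that of \cite{KS,JLMS}. Three conclusions follow.

(i) The two charged toroid moments are unequal in exact $SU(3)$. Table 3 gives
$t_{1,2}=\kappa C_{1,2}/48\pi m$, with
\[
C_1=g_-h_--\tfrac43Dh_D=-0.05,\qquad C_2=g_+h_+-\tfrac43Dh_D=1.65 .
\]

(ii) The dipole moment is not protected as suggested in \cite{BDZ}. For light
quarks
\begin{equation}
d(\Xi^-\to\Sigma^-)\simeq-\frac{\kappa C_2}{16\pi^2}
\ln\frac{m_u+m_s}{m_u+m_d},
\end{equation}
which is of first order in $m_s-m_d$. If all quark masses $m_q$ are scaled to
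zero together, $d$ stays finite while $\dm\,T$ vanishes like $\sqrt{m_q}$.

(iii) The loops give an independent test of Eq.~(\ref{sum}). The logarithms
cancel in $\mathcal S$ for each meson. In units of $\kappa/(48\sqrt2\pi m)$, the
second term of Eq.~(\ref{small}) contributes
\begin{align*}
\pi:&\quad +(g_+h_--g_-h_+)(m_\Sigma-m_\Lambda)
+(g_+h_+-g_-h_-)(3m_\Lambda+5m_\Sigma-4m_N-4m_\Xi),\\
K:&\quad -(g_+h_--g_-h_+)(m_\Sigma-m_\Lambda)
-(g_+h_+-g_-h_-)(4m_\Sigma-2m_N-2m_\Xi).
\end{align*}
Each line is of first order in the breaking. By the Gell-Mann--Okubo formula,
the last bracket equals $3(m_\Sigma-m_\Lambda)$ in both lines. Their sum is
therefore
\begin{equation}
\mathcal S\simeq\frac{\kappa\,(Dh_F+2Fh_D)}{12\sqrt2\,\pi}\,
(m_\Sigma-m_\Lambda)\Big(\frac1{m_\pi}-\frac1{m_K}\Big),
\end{equation}
which is of second order, as the theorem requires.

The theorem counts powers of $m_s-m_d$ and does not guarantee a small remainder
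at the physical point, where the $N\pi$ channels are open. With the unexpanded
loops of Table 2 one finds $\mathcal S\approx(8+8i)\,G_F\,$MeV, about 40\% of
its largest term. At physical masses Eq.~(\ref{sum}) should therefore be used
with the loop contribution subtracted. The unknown local terms, including the
exchange of heavy $1/2^-$ resonances, enter $\mathcal S$ only at second order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The toroid moment and the decay $\Sigma^+\to p\mu^+\mu^-$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A real photon measures only the combination (\ref{dec}). The muon pair in
$\Sigma^+\to p\mu^+\mu^-$ is produced near zero recoil, where the current is
governed by $d$. The two decays together therefore constrain $T$. The
sensitivity of the pair rates to the off-shell form factors was studied in
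\cite{BSS,HTV}. As shown in \cite{HTV}, one-photon exchange dominates.

Put $x=k^2/\dm^2$, $x_0=4m_\mu^2/\dm^2=0.7082$ and $r=\dm^2/M^2=0.01393$. The
parity-conserving analogues of $G_E$ and $G_C$ are $F_M=a(k^2)-k^2c(k^2)/M$ and
$F_C=a(k^2)-Mc(k^2)$. Summed over spins, $-J^\mu J^*_\mu$ is proportional to
\[
(M^2-k^2)\big(2\dm^2|G_E|^2+k^2|G_C|^2\big)
+(\dm^2-k^2)\big(2M^2|F_M|^2+k^2|F_C|^2\big).
\]
The ratio $R=\Gamma(p\mu^+\mu^-)/\Gamma(p\gamma)$ is then
\begin{align}
R={}&\frac{\alpha_{\rm em}}{3\pi(|a|^2+|b|^2)}\int_{x_0}^1\frac{dx}x
\Big(1+\frac{x_0}{2x}\Big)\sqrt{\Big(1-\frac{x_0}x\Big)(1-x)(1-rx)}\nonumber\\
&\times\Big\{(1-rx)\Big[|G_E|^2+\frac x2|G_C|^2\Big]
+(1-x)\Big[|F_M|^2+\frac{rx}2|F_C|^2\Big]\Big\}.
\label{rate}
\end{align}
The poorly known form factor $c$ can be eliminated. Since
$F_M-rxF_C=(1-rx)\,a(k^2)$, the Cauchy--Schwarz inequality gives
\begin{equation}
|F_M|^2+\frac{rx}2|F_C|^2\ \ge\ \frac{(1-rx)^2}{1+2rx}\,|a(k^2)|^2 .
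\end{equation}

We now make one approximation. We neglect the radii of $a(k^2)$, $G_C(k^2)$ and
$T(k^2)$ in the range $0\le k^2\le\dm^2$, where $\dm^2/m_\rho^2\approx0.1$. Then
$G_C=d$ and $G_E=xd+(1-x)b$. The function $c(k^2)$ and all phases remain
arbitrary. Integration gives
\begin{align}
10^5R\,(|a|^2+|b|^2)&\ge5.28|d|^2+1.18\,\mathrm{Re}(db^*)+0.139|b|^2+0.706|a|^2
\nonumber\\
&=5.28\,|d+0.112\,b|^2+0.073|b|^2+0.706|a|^2 .
\label{ineq}
\end{align}
From $|\alpha|\le2|ab|/(|a|^2+|b|^2)$ we have
$(|a|^2+|b|^2)/|b|^2\le2/(1-\sqrt{1-\alpha^2})$. Let $\xi=-\dm\,T/b=1-d/b$ be
the toroid share of the PV amplitude. For $10^5R>0.706$, Eq.~(\ref{ineq})
confines $\xi$ to a disk in the complex plane:
\begin{equation}
|\xi-1.11|\le\rho,\qquad
\rho^2=0.120+\frac{10^5R-0.706}{2.64\,(1-\sqrt{1-\alpha^2})}.
\end{equation}
This holds for every solution $(a,b)$ of the real-photon data.

We use Table 1 and the LHCb branching ratio $(1.09\pm0.17)\times10^{-8}$
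(\cite{LHCb}, as quoted in \cite{BESee}). They give $\rho=0.81\pm0.16$, so that
\begin{equation}
\mathrm{Re}\,\xi\ge0.30\pm0.16,\qquad |\xi|\le1.92\pm0.16 .
\end{equation}
The errors are experimental. A change of $|a(k^2)|$ by 10\% in the dimuon region
would move $\rho$ by about $0.1$.

A vanishing toroid moment would need $10^5R\ge1.52\pm0.14$, against the measured
$1.09\pm0.17$. The difference is $1.9$ standard deviations, so this is only an
indication. If $|b|\ge|a|$, however, then $(|a|^2+|b|^2)/|b|^2\le2$, and
Eq.~(\ref{ineq}) gives $\mathrm{Re}\,\xi\ge0.60\pm0.06$.

The purely toroid amplitude considered in \cite{BDZ,BDZ2} corresponds to $\xi=1$
and is allowed by the rate. The spectrum can decide the question with no
assumption about radii. As $x\to1$, Eq.~(\ref{rate}) gives
\begin{equation}
\frac{dR}{dx}\simeq\frac{\alpha_{\rm em}}{2\pi}\Big(1+\frac{x_0}2\Big)
\sqrt{1-x_0}\,(1-r)^{3/2}\,\frac{|d|^2}{|a|^2+|b|^2}\,\sqrt{1-x}\,,
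\end{equation}
whereas for $d=0$ the spectrum falls like $(1-x)^{3/2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Under the usual hypothesis of flavour perturbation theory, we have found the
complete form of the Hara theorem within a $U$-spin multiplet, for any spin and
at every order of symmetry breaking. The $n$th difference of the reduced PV
amplitudes is of order $(m_s-m_d)^{n+1}$. For the octet this yields the unique
first-order sum rule (\ref{sum}). It contains the unobserved decay
$\Sigma^0\to n\gamma$, so at present it serves as a constraint on fits, models
and lattice calculations.

The toroid moments of \cite{BDZ} depend on four constants in the symmetric
limit. At leading chiral order all six are given by Eq.~(\ref{closed}). The
dipole moments of the charged decays appear at the same order in $m_s-m_d$ as
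the toroid terms, and cannot be dropped on symmetry grounds. With radii
neglected, present data favour a nonzero toroid moment in $\Sigma^+\to p\gamma$
at about two standard deviations. The size of the asymmetry in this decay is
not explained here. The end of the dimuon spectrum can show whether a dipole
moment contributes to it.

\newpage
\begin{center}
{\bf Table 1. Measured branching ratios and asymmetries,
as compiled in \cite{Chen}}\\[3mm]
\begin{tabular}{|c|c|c|}\hline
Decay & BR $\times10^3$ & $\alpha$\\ \hline
$\Sigma^+\to p\gamma$ & $0.996\pm0.028$ & $-0.69\pm0.05$\\ \hline
$\Lambda\to n\gamma$ & $0.832\pm0.066$ & $-0.16\pm0.11$\\ \hline
$\Xi^0\to\Lambda\gamma$ & $1.24\pm0.07$ & $-0.72\pm0.05$\\ \hline
$\Xi^0\to\Sigma^0\gamma$ & $3.69\pm0.24$ & $-0.807\pm0.096$\\ \hline
$\Xi^-\to\Sigma^-\gamma$ & $0.127\pm0.023$ & $1.0\pm1.3$\\ \hline
\end{tabular}

\vspace{8mm}
{\bf Table 2. PV amplitudes and toroid moments}\\
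The last two columns are in units of $G_F\,$MeV.\\[3mm]
{\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
Transition & $b$ through $O(\epsilon)$ & $T$ at $\epsilon=0$
& Loop $b$ \cite{JLMS} & $\dm\,T$, Eq.~(\ref{closed})\\ \hline
$\Sigma^+\to p$ & $b_1$ & $t_1$ & $-0.98$ & $-0.3$\\ \hline
$\Sigma^0\to n$ & $(b_0+b_3+b_4)/\sqrt2$ & $(t_3+t_4)/\sqrt2$
& $5.58+12.66i$ & $-2.1-3.2i$\\ \hline
$\Lambda\to n$ & $(b_0+b_3-3b_4)/\sqrt6$ & $(t_3-3t_4)/\sqrt6$
& $11.75+11.88i$ & $-3.3-1.6i$\\ \hline
$\Xi^0\to\Lambda$ & $(-b_0+b_3+3b_4)/\sqrt6$ & $(t_3+3t_4)/\sqrt6$
& $-2.60$ & $0.7$\\ \hline
$\Xi^0\to\Sigma^0$ & $(-b_0+b_3-b_4)/\sqrt2$ & $(t_3-t_4)/\sqrt2$
& $2.52$ & $-0.9$\\ \hline
$\Xi^-\to\Sigma^-$ & $b_2$ & $t_2$ & $-7.10-12.16i$ & $1.4+1.6i$\\ \hline
\end{tabular}}

\vspace{8mm}
{\bf Table 3. Intermediate states and loop coefficients $C$}\\
$B^0=\mathrm{diag}(\beta_1,\beta_2,\beta_3)$ stands for $\Lambda$ or
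$\Sigma^0$.\\[3mm]
{\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}\hline
Transition & Weak vertex on initial baryon & Weak vertex on final baryon\\ \hline
$\Sigma^+\to p$
& $KB^0$: $(g_+\beta_3+g_-\beta_1)(h_+\beta_2+h_-\beta_1)$
& $\pi B^0$: $(g_+\beta_2+g_-\beta_1)(h_+\beta_3+h_-\beta_1)$\\ \hline
$\Xi^-\to\Sigma^-$
& $\pi B^0$: $(g_+\beta_1+g_-\beta_2)(h_+\beta_1+h_-\beta_3)$
& $KB^0$: $(g_+\beta_1+g_-\beta_3)(h_+\beta_1+h_-\beta_2)$\\ \hline
$B^0\to n$
& $\pi p$: $g_+(h_+\beta_3+h_-\beta_1)$
& $\pi\Sigma^-$: $h_-(g_+\beta_1+g_-\beta_2)$\\
& $K\Sigma^-$: $g_-(h_+\beta_1+h_-\beta_2)$
& $Kp$: $h_+(g_+\beta_3+g_-\beta_1)$\\ \hline
$\Xi^0\to B^0$
& $\pi\Sigma^+$: $h_+(g_+\beta_2+g_-\beta_1)$
& $\pi\Xi^-$: $g_-(h_+\beta_1+h_-\beta_3)$\\
& $K\Xi^-$: $h_-(g_+\beta_1+g_-\beta_3)$
& $K\Sigma^+$: $g_+(h_+\beta_2+h_-\beta_1)$\\ \hline
\end{tabular}}
\end{center}

\begin{thebibliography}{99}
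\bibitem{Hara} Y.~Hara, Phys. Rev. Lett. {\bf 12} (1964) 378.
\bibitem{LZ} J.~Lach and P.~\.Zenczykowski, Int. J. Mod. Phys. A {\bf 10}
(1995) 3817.
\bibitem{Review} R.-X.~Shi et al., Chin. Phys. Lett. {\bf 42} (2025) 032401,
arXiv:2502.15473.
\bibitem{BDZ} E.N.~Bukina, V.M.~Dubovik and V.S.~Zamiralov, hep-ph/9810373.
\bibitem{DC} V.M.~Dubovik and A.A.~Cheshkov, Sov. J. Part. Nucl. {\bf 5} (1975)
318; V.M.~Dubovik and V.V.~Tugushev, Phys. Rep. {\bf 187} (1990) 145.
\bibitem{AG} M.~Ademollo and R.~Gatto, Phys. Rev. Lett. {\bf 13} (1964) 264.
\bibitem{BDZ2} E.N.~Bukina, V.M.~Dubovik and V.S.~Zamiralov, hep-ph/9906477.
\bibitem{KS} Ya.I.~Kogan and M.A.~Shifman, Sov. J. Nucl. Phys. {\bf 38} (1983)
628.
\bibitem{JLMS} E.~Jenkins, M.~Luke, A.V.~Manohar and M.J.~Savage, Nucl. Phys. B
{\bf 397} (1993) 84, hep-ph/9210265.
\bibitem{Neu} H.~Neufeld, Nucl. Phys. B {\bf 402} (1993) 166.
\bibitem{Shi} R.-X.~Shi, S.-Y.~Li, J.-X.~Lu and L.-S.~Geng, Sci. Bull. {\bf 67}
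(2022) 2298.
\bibitem{Zen} P.~\.Zenczykowski, Phys. Rev. D {\bf 73} (2006) 076005.
\bibitem{Chen} K.~Chen, L.~Qiu, J.~Sun, Z.-P.~Xing and R.~Zhu,
arXiv:2608.03248.
\bibitem{HTV} X.-G.~He, J.~Tandean and G.~Valencia, Phys. Rev. D {\bf 72} (2005)
074003; JHEP {\bf 10} (2018) 040; A.~Roy, J.~Tandean and G.~Valencia,
arXiv:2404.15268.
\bibitem{Lat} F.~Erben, V.~G\"ulpers, M.T.~Hansen, R.~Hodgson and A.~Portelli,
JHEP {\bf 07} (2025) 038.
\bibitem{CPS} C.~Bernard, T.~Draper, A.~Soni, H.D.~Politzer and M.B.~Wise,
Phys. Rev. D {\bf 32} (1985) 2343.
\bibitem{Az} Ya.I.~Azimov, hep-ph/9611315.
\bibitem{GGS} M.~Gavrilova, Y.~Grossman and S.~Schacht, JHEP {\bf 08} (2022)
278.
\bibitem{Vasa} N.~Vasanti, Phys. Rev. D {\bf 13} (1976) 1889.
\bibitem{Ana} W.C.~Haxton, E.M.~Henley and M.J.~Musolf, Phys. Rev. Lett.
{\bf 63} (1989) 949; C.M.~Maekawa and U.~van Kolck, Phys. Lett. B {\bf 478}
(2000) 73.
\bibitem{BSS} L.~Bergstr\"om, R.~Safadi and P.~Singer, Z. Phys. C {\bf 37}
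(1988) 281.
\bibitem{LHCb} LHCb Collaboration, arXiv:2504.06096.
\bibitem{BESee} BESIII Collaboration, arXiv:2611.36215.
\end{thebibliography}
\end{document}
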